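\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[$\sf D$-affinity in type ${\bf B}_2$]{A short proof of the $\sf D$-affinity of the flag variety of type ${\bf B}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Qq}{{\sf Q}_3}
\newcommand{\Nn}{{\sf N}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\Rr}{{\rm R}}
\newcommand{\Fl}{{\sf F}^n_{\ast}}
\newcommand{\Fu}{{\sf F}^{n\ast}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
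\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
Samokhin proved that in odd characteristic the flag variety of ${\bf Sp}_4$ is $\sf D$-affine, and that no term of the $p$-filtration on its sheaf of differential operators has higher cohomology. We deduce both statements from the Castelnuovo--Mumford regularity of two vector bundles on $\Pp^3$. A short additional argument gives the $\sf D$-affinity in characteristic two.
\end{abstract}

\maketitle

\section{\bf Introduction}

A smooth variety $X$ over an algebraically closed field $k$ is called $\sf D$-affine when its sheaf of differential operators $\D_X$ has two properties: (i) each $\Oo_X$-quasi-coherent $\D_X$-module is generated over $\D_X$ by its global sections; (ii) $\Hh^i(X,\D_X)=0$ for all $i>0$. In characteristic zero, flag varieties have both properties by the theorem of Beilinson and Bernstein \cite{BB}. In characteristic $p>0$ they still satisfy (i), by a theorem of Haastert \cite{Haas}, but (ii) depends on the variety. It holds for projective spaces and ${\bf SL}_3/{\bf B}$ \cite{Haas}, and for odd-dimensional quadrics when $p$ is at least the dimension \cite{Lan}. It fails for ${\rm Gr}_{2,5}$ \cite{KaLau} and, when $p$ is odd, for quadrics of even dimension at least four \cite{Rac}.

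For ${\bf Sp}_4/{\bf B}$, Andersen and Kaneda \cite{AK} showed that the first term of the $p$-filtration on $\D_X$ has no higher cohomology. Samokhin \cite{Sam} proved the same for all terms when $p$ is odd, and so obtained the $\sf D$-affinity. We give a shorter proof of his result. Regarding the flag variety as a $\Pp^1$-bundle over $\Pp^3$, we reduce the problem to the cohomology of the tensor product of a $2$-regular bundle and a $(-1)$-regular bundle on $\Pp^3$. The two regularity statements amount to the vanishing of six cohomology groups of line bundles. Three of these are immediate, and the others take a few lines each.

The parity of $p$ matters for only one of the six groups. In the last section, which is not needed for odd $p$, we use this to prove that ${\bf Sp}_4/{\bf B}$ is $\sf D$-affine for $p=2$ too. This case appears to be new.

\section{\bf Preliminaries}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a four-dimensional symplectic space $\sf V$ over $k$. The flag variety $X={\bf Sp}_4/{\bf B}$ consists of the pairs $\ell\subset U$, where $\ell$ is a line and $U$ is a Lagrangian plane in $\sf V$. Sending a pair to $\ell$ or to $U$ gives two $\Pp^1$-bundles
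$$
\pi\colon X\to\Pp^3,\qquad \sigma\colon X\to\Qq,
$$
where $\Qq\subset\Pp^4$ is a smooth quadric. Let $\Uu$ be the tautological rank two bundle on $\Qq$, and let $\Nn$ be the bundle on $\Pp^3$ with fibre $\ell^{\perp}/\ell$. Then $\Nn\simeq\Nn^{\ast}$, the determinant of $\Nn$ is trivial, and $X=\Pp(\Nn)$.

Write $\Oo(a,b)$ for the line bundle on $X$ with fibre $\ell^{-a}\otimes(U/\ell)^{-b}$, and put $\Ff(a,b)=\Ff\otimes\Oo(a,b)$. We have
$$
\Oo(a,0)=\pi^{\ast}\Oo_{\Pp^3}(a),\quad \Oo(a,a)=\sigma^{\ast}\Oo_{\Qq}(a),\quad \omega_X=\Oo(-4,-2),\quad \omega_{\Qq}=\Oo_{\Qq}(-3),
$$
and there are tautological exact sequences
\begin{gather}
0\to\Oo(0,-1)\to\pi^{\ast}\Nn\to\Oo(0,1)\to0,\label{eq:N}\\
0\to\Oo(0,1)\to\sigma^{\ast}\Uu^{\ast}\to\Oo(1,0)\to0,\label{eq:U}\\
0\to\Uu\to{\sf V}\otimes\Oo_{\Qq}\to\Uu^{\ast}\to0.\label{eq:V}
\end{gather}
Pullback along $\pi$ or $\sigma$ preserves cohomology. Line bundles on $\Pp^3$ and on $\Qq$ have cohomology only in degrees $0$ and $3$, so
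\begin{equation}\label{eq:walls}
\Hh^i(X,\Oo(a,0))=\Hh^i(X,\Oo(a,a))=0\qquad\text{for } i=1,2,4\text{ and all } a.
\end{equation}

The bundle $\Oo(a,b)$ is \emph{dominant} if $a\geq b\geq0$. By Kempf's theorem \cite[II.4.5]{Jan}, dominant line bundles have no higher cohomology. A non-dominant line bundle has no nonzero sections, because $\Oo(a,b)$ has degree $b$ on the fibres of $\pi$ and degree $a-b$ on those of $\sigma$. Hence:
\begin{itemize}
\item[$(\ast)$] a vector bundle on $\Pp^3$ or $\Qq$ has no nonzero sections if its pullback to $X$ has a filtration whose quotients are non-dominant line bundles.
\end{itemize}

Let ${\sf F}^n$ denote the $n$-th power of the absolute Frobenius morphism, on any of these varieties. We prove the following two theorems. For odd $p$ they are Theorems 2.1 and 2.2 of \cite{Sam}.

\begin{theorem}\label{th:D}
One has $\Hh^i(X,\D_X)=0$ for $i>0$, and $X$ is $\sf D$-affine.
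\end{theorem}

\begin{proof}
Property (i) holds for flag varieties by \cite[4.4.1]{Haas}, so only the vanishing is at issue. By \cite[1.2.4]{Haas}, $\D_X$ is the increasing union of the sheaves $\sEnd_{\Oo_X^{p^n}}(\Oo_X)=\sEnd(\Fl\Oo_X)$; this is the $p$-filtration. Cohomology commutes with direct limits on $X$, so
\begin{equation}\label{eq:limit}
\Hh^i(X,\D_X)=\varinjlim_n\Hh^i(X,\sEnd(\Fl\Oo_X)).
\end{equation}
For odd $p$ apply Theorem \ref{th:End}. For $p=2$ apply Proposition \ref{prop:two}.
\end{proof}

\begin{theorem}\label{th:End}
If $p$ is odd, then $\Hh^i(X,\sEnd(\Fl\Oo_X))=0$ for all $i>0$ and $n\geq1$.
\end{theorem}

The proof in \cite{Sam} splits $\Fl\Oo_X$ into two pieces along $\sigma$. It then studies the Frobenius pullback of Kapranov's resolution of the diagonal of $\Qq$, term by term. The later paper \cite{SamI} decomposes $\Fl\Oo_X$ by means of a full exceptional collection on $X$ and its dual; for $n=1$ see also the representation-theoretic work \cite{AK,KY}. We keep the first step of \cite{Sam} but perform it along $\pi$. Over $\Pp^3$, regularity takes the place of all the remaining machinery. The idea of bounding the cohomology of Frobenius pullbacks through regularity is due to Arapura \cite{Ar}.

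\section{\bf Proof of Theorem \ref{th:End}}

Fix $n\geq1$, and put $q=p^n$ and $\Ee=\Fl\Oo_X$. The prime $p$ is arbitrary unless we say otherwise. The morphism ${\sf F}^n$ is finite and flat, commutes with $\pi$ and $\sigma$, and pulls a line bundle back to its $q$-th power. The projection formula therefore gives
\begin{equation}\label{eq:proj}
\Hh^i(X,\Ee(a,b))=\Hh^i(X,\Oo(qa,qb)),\qquad \Rr^i\pi_{\ast}\Ee(a,b)=\Fl\Rr^i\pi_{\ast}\Oo(qa,qb).
\end{equation}
In particular, the only nonzero direct images under $\pi$ of $\Ee$, $\Ee(0,1)$ and $\Ee(0,-1)$ are, respectively, the vector bundles
$$
\pi_{\ast}\Ee=\Fl\Oo_{\Pp^3},\qquad \Aa:=\pi_{\ast}\Ee(0,1),\qquad \Bb:=\Rr^1\pi_{\ast}\Ee(0,-1).
$$

The first lemma is the case $X=\Pp(\Nn)$ of \cite[Lemma 3.1]{Sam}. We prove it directly.

\begin{lemma}\label{lem:seq}
There is an exact sequence
\begin{equation}\label{eq:seq}
0\to\pi^{\ast}\Fl\Oo_{\Pp^3}\to\Ee\to(\pi^{\ast}\Bb)(0,-1)\to0.
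\end{equation}
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the projections of $Z=X\times_{\Pp^3}X$. The diagonal $\Delta\subset Z$ is the divisor of zeros of the map $p_1^{\ast}\Oo(0,-1)\to p_2^{\ast}\Oo(0,1)$ obtained by composing the two arrows of \eqref{eq:N}. So there is an exact sequence
$$
0\to p_1^{\ast}\Oo(0,-1)\otimes p_2^{\ast}\Oo(0,-1)\to\Oo_Z\to\Oo_{\Delta}\to0.
$$
Tensor it with $p_1^{\ast}\Ee$ and push forward along $p_2$, using the flat base change $\Rr^ip_{2\ast}p_1^{\ast}=\pi^{\ast}\Rr^i\pi_{\ast}$. Since $\pi_{\ast}\Ee(0,-1)=0$ and $\Rr^1\pi_{\ast}\Ee=0$, the long exact sequence reduces to \eqref{eq:seq}.
\end{proof}

We have to show that $\Ext^i(\Ee,\Ee)=0$ for $i>0$. It suffices to show that $\Ext^i(-,\Ee)$ vanishes on the two outer terms of \eqref{eq:seq}.

\begin{lemma}\label{lem:first}
$\Ext^i(\pi^{\ast}\Fl\Oo_{\Pp^3},\Ee)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The sheaf $\Fl\Oo_{\Pp^3}$ corresponds to the graded module $\bigoplus_m\Hh^0(\Pp^3,\Oo(qm))$, on which a polynomial acts through its $q$-th power. This module is free on the monomials of degree divisible by $q$ whose exponents are all less than $q$. So $\Fl\Oo_{\Pp^3}$ is a sum of line bundles $\Oo(-j)$ with $j\geq0$. By \eqref{eq:proj}, $\Ext^i(\Oo(-j,0),\Ee)=\Hh^i(X,\Oo(qj,0))=0$ for $i>0$.
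\end{proof}

For the other term we use that, for every vector bundle $\Cc$ on $\Pp^3$,
\begin{equation}\label{eq:second}
\Ext^i((\pi^{\ast}\Cc)(0,-1),\Ee)=\Hh^i(X,\pi^{\ast}\Cc^{\ast}\otimes\Ee(0,1))=\Hh^i(\Pp^3,\Cc^{\ast}\otimes\Aa).
\end{equation}
A coherent sheaf $\Ff$ on $\Pp^3$ is \emph{$m$-regular} if $\Hh^i(\Ff(m-i))=0$ for $i=1,2,3$. By \cite[Lecture 14]{Mum}, such a sheaf is $m'$-regular for all $m'\geq m$, and $\Ff(m)$ is globally generated. The next lemma is standard (cf.\ \cite[Proposition 1.8.9]{Laz}); we include a proof valid in any characteristic.

\begin{lemma}\label{lem:tensor}
Let $\Ff$ be an $a$-regular and $\Gg$ a $b$-regular vector bundle on $\Pp^3$. Then $\Hh^i(\Ff\otimes\Gg)=0$ for $i\geq\max(1,a+b)$.
\end{lemma}

\begin{proof}
We use descending induction on $i$, the case $i>3$ being trivial. Consider the evaluation sequence
$$
0\to\Kk\to\Hh^0(\Ff(a))\otimes\Oo(-a)\to\Ff\to0.
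$$
The bundle $\Kk$ is $(a+1)$-regular. Indeed, $\Hh^1(\Kk(a))=0$ by construction, and for $j=2,3$ both $\Hh^{j-1}(\Ff(a+1-j))$ and $\Hh^j(\Oo(1-j))$ vanish. Now tensor the sequence with $\Gg$. We have $\Hh^i(\Gg(-a))=0$ because $i-a\geq b$, and $\Hh^{i+1}(\Kk\otimes\Gg)=0$ by induction. Hence $\Hh^i(\Ff\otimes\Gg)=0$.
\end{proof}

Propositions \ref{prop:A} and \ref{prop:B} below say that $\Aa$ is $2$-regular and that, for odd $p$, $\Bb^{\ast}$ is $(-1)$-regular. Lemma \ref{lem:tensor} then gives $\Hh^i(\Pp^3,\Bb^{\ast}\otimes\Aa)=0$ for all $i\geq1$. By \eqref{eq:second} with $\Cc=\Bb$ and Lemmas \ref{lem:seq} and \ref{lem:first}, this proves Theorem \ref{th:End}.

\section{\bf End of the proof}

\begin{proposition}\label{prop:A}
The bundle $\Aa$ is $2$-regular.
\end{proposition}

\begin{proof}
By \eqref{eq:proj}, $\Hh^i(\Pp^3,\Aa(2-i))=\Hh^i(X,\Oo(q(2-i),q))$. So the groups that must vanish are
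$$
\Hh^1(X,\Oo(q,q)),\qquad\Hh^2(X,\Oo(0,q)),\qquad\Hh^3(X,\Oo(-q,q)).
$$
The first is zero by \eqref{eq:walls}.

For the second, apply $\Fu$ to \eqref{eq:U}:
$$
0\to\Oo(0,q)\to\sigma^{\ast}\Fu\Uu^{\ast}\to\Oo(q,0)\to0.
$$
By \eqref{eq:walls}, $\Hh^2(X,\Oo(0,q))$ embeds in $\Hh^2(\Qq,\Fu\Uu^{\ast})$. By the Frobenius pullback of \eqref{eq:V}, the latter group is $\Hh^3(\Qq,\Fu\Uu)$, which is Serre dual to $\Hh^0(\Qq,(\Fu\Uu^{\ast})(-3))$. This is zero by $(\ast)$, since neither $\Oo(-3,q-3)$ nor $\Oo(q-3,-3)$ is dominant.

For the third, apply $\Fu$ to \eqref{eq:N} and twist:
$$
0\to\Oo(-q,-q)\to(\pi^{\ast}\Fu\Nn)(-q,0)\to\Oo(-q,q)\to0.
$$
By \eqref{eq:walls}, $\Hh^3(X,\Oo(-q,q))$ is a quotient of $\Hh^3(\Pp^3,(\Fu\Nn)(-q))$, which is Serre dual to $\Hh^0(\Pp^3,(\Fu\Nn)(q-4))$. This is zero by $(\ast)$, since neither $\Oo(q-4,-q)$ nor $\Oo(q-4,q)$ is dominant.
\end{proof}

\begin{proposition}\label{prop:B}
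For every $p$ one has $\Hh^1(\Bb^{\ast}(-2))=\Hh^2(\Bb^{\ast}(-3))=0$. If $p$ is odd, then also $\Hh^3(\Bb^{\ast}(-4))=0$, so $\Bb^{\ast}$ is $(-1)$-regular.
\end{proposition}

\begin{proof}
Serre duality on $\Pp^3$, the Leray spectral sequence and \eqref{eq:proj} give
\begin{equation}\label{eq:dual}
\Hh^i(\Pp^3,\Bb^{\ast}(m))^{\ast}=\Hh^{3-i}(\Pp^3,\Bb(-m-4))=\Hh^{4-i}(X,\Oo(-q(m+4),-q)).
\end{equation}
So the groups that must vanish are, in order,
$$
\Hh^3(X,\Oo(-2q,-q)),\qquad\Hh^2(X,\Oo(-q,-q)),\qquad\Hh^1(X,\Oo(0,-q)).
$$
The first is Serre dual to $\Hh^1(X,\Oo(2q-4,q-2))$, which is zero by Kempf's theorem. The second is zero by \eqref{eq:walls}.

The third is the space of sections of $\Rr^1\pi_{\ast}\Oo(0,-q)=({\sf S}^{q-2}\Nn)^{\ast}$. By \eqref{eq:N}, the pullback of this bundle to $X$ is filtered by line bundles $\Oo(0,j)$ with $j\equiv q\pmod 2$. If $q$ is odd, then $j\neq0$, so none of them is dominant and $(\ast)$ applies.
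\end{proof}

This completes the proof of Theorem \ref{th:End}, and of Theorem \ref{th:D} for odd $p$.

\begin{remark}
The vanishing of $\Hh^3(\Qq,\Fu\Uu)$ and of $\Hh^1(X,\Oo(0,-q))$ is also shown, in essentially the same way, in the proof of \cite[Proposition 3.1]{Sam}. The second of these needs $p$ to be odd, since $\Hh^1(X,\Oo(0,-2))=k$.
\end{remark}

\section{\bf Characteristic two}

When $p=2$ we work with the transition maps in \eqref{eq:limit}. They are induced by Frobenius pushforward, a description that R\k{a}czka \cite{Rac} uses to prove non-vanishing on even-dimensional quadrics. We need one more standard fact, due to Andersen and Haboush \cite[II.3.19]{Jan}: the pushforward under ${\sf F}={\sf F}^1$ of the line bundle of weight $(p-1)\rho$ is a trivial vector bundle. For $p=2$ that line bundle is $\Oo(2,1)$. Since $\Oo(0,-1)=\Oo(2,1)\otimes{\sf F}^{\ast}\Oo(-1,-1)$, we obtain
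\begin{equation}\label{eq:St}
{\sf F}_{\ast}\Oo(0,-1)\simeq\Oo(-1,-1)^{\oplus16}.
\end{equation}

\begin{proposition}\label{prop:two}
Let $p=2$. For $i>0$ and $n\geq1$, the inclusion $\sEnd(\Ee)\subset\sEnd({\sf F}_{\ast}\Ee)$ of consecutive terms of the $p$-filtration induces the zero map on $\Hh^i$.
\end{proposition}

\begin{proof}
First, $\Bb^{\ast}$ is $0$-regular. By \eqref{eq:dual}, this means that $\Hh^3(X,\Oo(-3q,-q))$, $\Hh^2(X,\Oo(-2q,-q))$ and $\Hh^1(X,\Oo(-q,-q))$ vanish. The first two do by Serre duality and Kempf's theorem, and the last by \eqref{eq:walls}. In particular, $\Bb^{\ast}$ is globally generated.

Write $\Bb=\Cc\oplus\Oo^{\oplus r}$ with $r$ maximal. As $\Cc^{\ast}$ is globally generated, a nonzero map $\Cc^{\ast}\to\Oo$ would split, contradicting the choice of $r$. So $\Hh^0(\Cc)=0$, that is, $\Hh^3(\Cc^{\ast}(-4))=0$. Together with the first assertion of Proposition \ref{prop:B}, this shows that $\Cc^{\ast}$ is $(-1)$-regular.

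By \eqref{eq:seq} there is a surjection $\psi\colon\Ee\to\Gg:=\Oo(0,-1)^{\oplus r}$ whose kernel is an extension of $(\pi^{\ast}\Cc)(0,-1)$ by $\pi^{\ast}\Fl\Oo_{\Pp^3}$. Lemmas \ref{lem:first} and \ref{lem:tensor}, formula \eqref{eq:second} and Proposition \ref{prop:A} give $\Ext^i(\ker\psi,\Ee)=0$ for $i>0$. Hence the top arrow in the commutative square of sheaves of abelian groups
$$
\begin{array}{ccc}
\sHom(\Gg,\Ee)&\xrightarrow{\ \circ\,\psi\ }&\sEnd(\Ee)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\sHom({\sf F}_{\ast}\Gg,{\sf F}_{\ast}\Ee)&\xrightarrow{\ \circ\,{\sf F}_{\ast}\psi\ }&\sEnd({\sf F}_{\ast}\Ee)
\end{array}
$$
is surjective on $\Hh^i$ for $i>0$. Here the vertical arrows are $\phi\mapsto{\sf F}_{\ast}\phi$. By \eqref{eq:St}, and \eqref{eq:proj} with $n+1$ in place of $n$, the $i$-th cohomology of the lower left corner is $\Hh^i(X,\Oo(2q,2q))^{\oplus16r}=0$. So the right vertical arrow is zero on $\Hh^i$.
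\end{proof}

\begin{remark}
The $\sf D$-affinity of ${\bf G}/{\bf B}$ implies that of every ${\bf G}/{\bf P}$ \cite[Theorem 0.2(4)]{Lan2}. Thus $\Qq$ is $\sf D$-affine in characteristic two, a case left open in \cite[Remark 1.6]{Rac}.
\end{remark}

\end{document}
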